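\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Variation of the logarithmic growth of solutions of $p$-adic differential equations without Frobenius structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $p$-adic differential equation on a curve has Dwork's logarithmic growth filtration on each residue disc and on the generic disc. The analogy with Frobenius slopes suggests that all but finitely many discs behave like the generic one. We prove that this fails in every non-singular residue disc for almost all hypergeometric equations of any order $m\ge 2$: there is a bounded solution on the generic disc, and there is none on any of these discs. We also determine the exact generic order of growth of every hypergeometric equation with parameters in $\Zp$. It is $2/3$ for almost all Gauss equations. In the positive direction, we prove, without Frobenius structures, that only finitely many discs are exceptional for two classes of solvable Fuchsian equations with good reduction over a $p$-adic field: those of rank $2$ with rational exponents, and those of any rank with a point of maximal unipotent monodromy.
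\end{abstract}

\section{Introduction}
This paper is motivated by the work of Ohkubo \cite{Ohk2,Ohk4}, who asks for general properties of Dwork's logarithmic growth filtration and for the arithmetic information that it carries. Those papers work on a single disc. We consider an equation on a curve, and ask how the filtration varies from one residue disc to another.

We normalize absolute values by $|p|=1/p$. For $\delta\ge 0$, a series $\sum c_kz^k$ has {\it log-growth} $\delta$ if $|c_k|=O((k+1)^{\delta})$. Its {\it order} is the infimum of such $\delta$.

Let $K$ be a finite extension of $\Qp$. Let $X$ be a smooth projective curve over $\cO_K$ with geometrically connected fibres, and $S\subset X$ a divisor \'etale over $\cO_K$. Let $\eta$ be the generic point of the special fibre $\bar X$. Let $M$ be a vector bundle of rank $m\ge 1$ on $X_K$, with a connection having logarithmic poles along $S_K$. For a closed point $x$ of $\bar X\setminus S$, let $\Sol_x$ be the space of solutions of $M$ (horizontal sections of its dual) which converge on the residue disc of $x$. Let $\Sol_{\eta}$ be the corresponding space for Dwork's generic disc. In both cases, $\Fil_{\delta}$ denotes the subspace of solutions of log-growth $\delta$. Its dimension does not depend on the coordinate on the disc, and is unchanged by extension of scalars. We call $M$ {\it solvable} if $\dim\Sol_{\eta}=m$.

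\begin{thm}[{Dwork, Robba \cite{Dw2,Rob1}}]\label{DR}
If $M$ is solvable, then $\dim\Fil_{m-1}\Sol_x=m$ for every point $x$ of $\bar X\setminus S$, and $\Fil_0\Sol_{\eta}\neq 0$.
\end{thm}

We call a closed point $x$ of $\bar X\setminus S$ {\it exceptional} if $\dim\Fil_{\delta}\Sol_x\neq\dim\Fil_{\delta}\Sol_{\eta}$ for some $\delta$. For the Legendre family of elliptic curves, the exceptional points are the supersingular ones. More generally, suppose that $M$ has a Frobenius structure and is pure of bounded quotient. Then the growth filtrations are the Frobenius slope filtrations up to a fixed shift, by the work of Chiarellotto--Tsuzuki and Ohkubo \cite{CT,CT2,Ohk3}. Hence there are only finitely many exceptional points, by the theorem of Grothendieck--Katz \cite{Kat}.

The growth filtration exists without any Frobenius structure, and Dwork used it to attach Newton polygons to arbitrary equations. Andr\'e \cite{And} proved a semicontinuity theorem for these polygons, and Ohkubo \cite{Ohk1} showed that the special and generic polygons need not have the same endpoints. Both results concern one disc at a time. They leave open the following basic question.

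\begin{question}\label{question}
Does a solvable $M$ have only finitely many exceptional points?
\end{question}

We first show that the answer is negative in the strongest possible way, and that this is the typical behavior of the most classical equations. For $a,b\in\Zp^m$, consider the hypergeometric operator
\[
L_{a,b}=\prod_{i=1}^m(\theta-b_i)-t\prod_{i=1}^m(\theta-a_i),\qquad \theta=t\frac{d}{dt}.
\]
Here $K=\Qp$, $X=\mathbb{P}^1$ and $S=\{0,1,\infty\}$. The $p$-adic expansion of $(a,b)$ is a sequence of digit vectors in $\{0,\dots,p-1\}^{2m}$. We call $(a,b)$ {\it normal} if, for every $k$, each block of $k$ digit vectors occurs with frequency $p^{-2mk}$. Almost all $(a,b)$, for the Haar measure, are normal.

\begin{thm}\label{nowhere}
Let $m\ge 2$ and let $(a,b)$ be normal. Let $x$ be a closed point of degree $d$ of $\mathbb{P}^1_{\mathbb{F}_p}\setminus\{0,1,\infty\}$. Then every non-zero solution of $L_{a,b}$ on the residue disc of $x$ has order at least
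\[
\varepsilon_d=\frac{p^{-2m(d+3)}}{d+2}.
\]
In particular, every closed point of $\mathbb{P}^1_{\mathbb{F}_p}\setminus\{0,1,\infty\}$ is exceptional.
\end{thm}

This is not an effect of $p$-adic Liouville numbers, which form a set of measure zero.

We next compute the generic growth for all parameters. For $j\ge 1$, let $Z_j:\mathbb{R}\to\mathbb{Z}$ be a right-continuous step function with the following jumps. For each $n\in\mathbb{Z}$, it goes up by $\#\{i;b_i\equiv n\bmod p^j\}$ at $n$, and down by $\#\{i;a_i\equiv n\bmod p^j\}$ at $n+1/2$. It has period $p^j$, and is unique up to an additive constant. We put $\osc Z=\max Z-\min Z$.

\begin{thm}\label{formula}
For all $a,b\in\Zp^m$, the operator $L_{a,b}$ is solvable. Let $\delta(a,b)$ be the largest order of a solution on the generic disc.
\begin{enumerate}
\item We have
\[
\delta(a,b)=\limsup_{h\to\infty}\frac{\osc(Z_1+\dots+Z_h)}{h}-1.
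\]
\item If $m=2$, then $\delta(a,b)$ is the upper density of the set of $j$ with $\osc Z_j=2$, that is, of those $j$ for which the upward and downward unit jumps of $Z_j$ do not alternate.
\item If $(a,b)$ is normal, then $\delta(a,b)\le 4^m/\binom{2m}{m}-2<2\sqrt{m}$. If moreover $m=2$, then $\delta(a,b)=2/3$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{Gauss}
For every $p$, the following holds for the Gauss hypergeometric equation with almost every triple of parameters in $\Zp^3$. On the generic disc, the bounded solutions form a line, and all other solutions have order $2/3$. On a non-singular residue disc of degree $d$, every non-zero solution has order in $[\varepsilon_d,\,2/3-\varepsilon_d]$.
\end{corollary}

Our last theorem answers Question \ref{question} affirmatively for two classes of equations which are important in the theory of $G$-functions. No Frobenius structure is assumed.

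\begin{thm}\label{finite}
Let $M$ be solvable.
\begin{enumerate}
\item Assume that $m=2$ and that the eigenvalues of all residues lie in $\mathbb{Q}\cap\Zp$. Then $M$ has only finitely many exceptional points.
\item Assume that the residue at some point of $S_K$ is nilpotent with a single Jordan block. Then $M$ has only finitely many exceptional points. Moreover, $\dim\Fil_{\delta}\Sol_{\eta}=\min\{m,\lfloor\delta\rfloor+1\}$ for $\delta\ge 0$.
\end{enumerate}
\end{thm}

Part (i) includes the case $S=\emptyset$, and it remains true without solvability (Remark \ref{nonsolvable}). By Theorem \ref{nowhere}, the assumption on the residues cannot be dropped from either part. We do not settle Question \ref{question} for rational exponents in rank $m\ge 3$ in general. Nor do we obtain a counterexample over a number field, since no algebraic parameters are known to be normal.

We recall the closest earlier work. Dwork \cite{Dw1,Dw4} gave conditions on the digits of the parameters under which the hypergeometric series at $0$ is bounded and its logarithmic derivative extends away from the zeros of Hasse polynomials. Bounded solutions of hypergeometric equations are also the subject of Robba's report \cite{Rob2}, whose text we were not able to consult. Growth on a singular disc with $p$-adic exponents is studied in \cite{Nak}. Step functions like $Z_j$ occur in Christol's boundedness criterion \cite{Chr}, in the interlacing criterion of Beukers--Heckman \cite{BH}, and in Fedorov's formula for Hodge numbers \cite{Fed}. For rational parameters, Part (ii) of Theorem \ref{formula} is closely related to Bouw's results on generic cyclic covers with four branch points \cite{Bou}.

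The proofs are organized as follows. Sections \ref{distribution} and \ref{lattice} are preparatory. By the Amice transform, a solution of $L_{a,b}$ on a residue disc becomes a distribution on $\Zp$ satisfying a first-order difference equation. Restriction to a coset of $p^h\Zp$ shifts the digits of $(a,b)$. In \S\ref{proof1}, we exhibit a block of digits whose Hasse polynomial vanishes on all of $\mathbb{F}_{p^d}$, and show that each occurrence of this block forces every solution to grow. In \S\ref{proof2}, we write one generic solution as a sum of residues and compute its norms exactly. For Theorem \ref{finite}, proved in \S\ref{proof3}, we encode the growth in a chain of vector bundles on $X$. After Frobenius descent, their reductions lie in a finite set. This use of the finiteness of the residue field goes back to Lange--Stuhler \cite{LS}; see also Esnault--Kisin \cite{EK}.

\section{Power series and distributions}\label{distribution}
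In this section, we introduce the norms by which we measure growth. Coefficients lie in a complete discretely valued extension $\Omega$ of $\Qp$. For a polynomial, a rational function or an element of the Tate algebra $\Omega\langle s\rangle$, we denote its Gauss norm by $|\ |$.

For $u=\sum c_kz^k$ and $h\ge 0$, put
\[
\|u\|_h=\sup_k\bigl|\lfloor k/p^h\rfloor!\,c_k\bigr|\in[0,+\infty].
\]
This is non-decreasing in $h$.

\begin{lemma}\label{norms}
\begin{enumerate}
\item We have $\sup_k|c_k|p^{-k/p^h}\le\|u\|_h$. The series $u$ converges on $|z|<1$ if and only if all $\|u\|_h$ are finite.
\item The series $u$ has log-growth $\delta$ if and only if $\|u\|_h=O(p^{h\delta})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $p^{-j}\le|j!|\le p^{-\lfloor j/p\rfloor}$. For Part (ii), note that $|c_k|\le\|u\|_h$ for $k<p^h$. Conversely, if $|c_k|\le(k+1)^{\delta}$ for all $k$, then $\|u\|_h\le p^{h\delta}\sup_j|j!|(j+1)^{\delta}$.
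\end{proof}

Let $\mathrm{LA}_h$ be the space of functions $f$ on $\Zp$ such that $f(n+p^hs)\in\Omega\langle s\rangle$ for all $n\in\mathbb{Z}$, with the norm $\max_n|f(n+p^hs)|$. Amice's theorem says that the polynomials $\lfloor k/p^h\rfloor!\binom{s}{k}$ form an orthonormal basis of $\mathrm{LA}_h$ (\cite{Ami}; see also \cite[\S I.4]{Col}). Hence the formula $\mu(\binom{s}{k})=c_k$ identifies the series $u$ converging on $|z|<1$ with the distributions $\mu$ on $\Zp$. Under this identification, $\|u\|_h$ is the norm of $\mu$ on $\mathrm{LA}_h$, which we denote by $\|\mu\|_h$.

For $q=p^h$ and $n\in\mathbb{Z}$, define a distribution $\mu_{n,h}$ by
\[
\mu_{n,h}(f)=\int_{n+q\Zp}f\Bigl(\frac{s-n}{q}\Bigr)d\mu(s).
\]
By definition,
\begin{equation}\label{pieces}
\|\mu\|_{h+k}=\max_{0\le n<q}\|\mu_{n,h}\|_k,\qquad \|\mu\|_0=\sup_j|\mu(s^j)|,\qquad \mu_{n+q,h}(f)=\mu_{n,h}(f(s-1)).
\end{equation}

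\begin{lemma}\label{residue}
Let $R\in\Qp(s)$ vanish at $\infty$ and have all its poles in $\Zp$. Let $\mu_R(f)$ be the sum of the residues of $fR\,ds$ at these poles. Then
\[
\|\mu_R\|_h=p^{-h}\max_{n\in\mathbb{Z}}|R(n+p^hs)|.
\]
\end{lemma}
\begin{proof}
Put $q=p^h$. Write $R=\sum_{0\le n<q}R^{(n)}$, where $R^{(n)}$ is the sum of the principal parts at the poles in $n+q\Zp$. Expand $R^{(n)}(n+qs)=\sum_{j\ge1}c_{n,j}s^{-j}$, and put $C_n=\sup_j|c_{n,j}|$. Then $(\mu_R)_{n,h}(s^j)=qc_{n,j+1}$, so that $\|\mu_R\|_h=p^{-h}\max_nC_n$.

The denominator of $R^{(n)}(n+qs)$ is a power of $s$ times a unit of $\Zp[\![1/s]\!]$. Hence $|R^{(n)}(n+qs)|=C_n$. If $n'\not\equiv n\bmod q$, then $R^{(n)}(n'+qs)=\sum_jc_{n,j}(s+(n'-n)/q)^{-j}$ has norm at most $C_n/p$. Therefore $\max_n|R(n+qs)|=\max_nC_n$.
\end{proof}

\section{Differential modules and lattices}\label{lattice}
In this section, $M$ is as in the introduction and is solvable. We describe the growth on all discs by one chain of vector bundles on $X$.

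Let $\varpi$ be a uniformizer of $K$. Let $\cO_{\eta}$ be the local ring of $X$ at $\eta$, and $E$ the completion of its fraction field $K(X)$. For an \'etale local coordinate $t$ on $X$, put
\[
\partial=d/dt,\qquad\partial^{[k]}=\partial^k/k!,\qquad\partial^{\langle k\rangle}=\lfloor k/p^h\rfloor!\,\partial^{[k]}.
\]
The $\partial^{\langle k\rangle}$ span Berthelot's sheaf of rings $\cD^{(h)}$ of differential operators of level $h$, which is independent of $t$ (\cite[\S 2.2]{Ber}). It contains $\partial^{[k]}$ for $k<p^{h+1}$.

Fix an $\cO_{\eta}$-lattice $\Lambda$ in $M\otimes K(X)$, and put $\Lambda_h=\cD^{(h)}_{\eta}\Lambda$. If $e_1,\dots,e_m$ is a basis of $\Lambda$, then $\Lambda_h$ is spanned by the $\partial^{\langle k\rangle}e_i$. These elements are bounded by solvability, so the $\Lambda_h$ form an increasing chain of lattices. We have
\begin{equation}\label{primitive}
\Lambda\not\subset\varpi\Lambda_h\quad\text{for all }h,
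\end{equation}
since otherwise $\Lambda_h\subset\varpi\Lambda_h$.

An $E$-linear form $\phi$ on $M_E$ gives the solution $v\mapsto\sum_k\phi(\partial^{[k]}v)z^k$ on the generic disc, and every solution is of this form. We recall the proof of the following result of Dwork and Robba.

\begin{lemma}\label{generic basis}
The space $\Sol_{\eta}$ has a basis $u_1,\dots,u_m$ such that $u_i$ has log-growth $i-1$.
\end{lemma}
\begin{proof}
We argue by induction on the dimension, for all solvable differential modules over $E$. Put $\Lambda_{\infty}=\bigcup_h\Lambda_h\otimes\cO_E$. The largest $E$-subspace of $\Lambda_{\infty}$ is $M'=\bigcap_n\varpi^n\Lambda_{\infty}$. It is stable under $\partial$, and $M'\neq M_E$ by (\ref{primitive}). Since $\cO_E$ is a complete discrete valuation ring, $\Lambda_{\infty}/M'$ is a lattice in $M_E/M'$. It is stable under all $\partial^{[k]}$, so $M_E/M'$ has a fundamental solution matrix in $GL(\cO_E[\![z]\!])$. By variation of constants, a solution of $M'$ of log-growth $\delta$ extends to a solution of $M_E$ of log-growth $\delta+1$. We conclude by the induction hypothesis for $M'$.
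\end{proof}

Let $V$ (resp. $V_h$) be the sheaf on $X$ of sections of $M$ which lie in $\Lambda$ (resp. $\Lambda_h$) at $\eta$. It is a reflexive coherent sheaf on a regular scheme of dimension $2$, and hence a vector bundle. Away from $S$, the bundle $V_h$ is stable under $\cD^{(h)}$. Near $S$, it is stable under the operators $t^k\partial^{\langle k\rangle}$, where $t$ is a local equation of $S$. If $d_h$ is the length of $\Lambda_h/\Lambda_0$, then
\begin{equation}\label{det}
\det V_0=\varpi^{d_h}\det V_h,
\end{equation}
since the two line bundles agree in codimension one.

\begin{lemma}\label{generators}
Fix a coordinate $t$ at $\eta$ and a basis $e_1,\dots,e_m$ of $\Lambda$. There is an effective divisor $H$ on $X$, flat over $\cO_K$, with the following property. For every $h$, the elements $\partial^{\langle k\rangle}e_i$ with $k<mp^{h+1}$ generate $\Lambda_h$ and are global sections of $V_h(mp^{h+1}H)$.
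\end{lemma}
\begin{proof}
Put $\Theta=p!\,\partial^{[p^{h+1}]}$. By the Leibniz rule, the commutator of $\Theta$ with a function lies in $p\cD^{(h)}$. Hence $\Theta$ acts linearly on the $m$-dimensional vector space $\Lambda_h/\varpi\Lambda_h$. The $p$-adic valuation of $k!/\lfloor k/p^h\rfloor!$ is $\sum_{j=1}^h\lfloor k/p^j\rfloor$. Therefore $\partial^{\langle k+lp^{h+1}\rangle}$ is a unit multiple of $\Theta^l\partial^{\langle k\rangle}$. The first assertion follows from the Cayley--Hamilton theorem and Nakayama's lemma.

Let $H_K$ be a large multiple of a reduced divisor containing $S_K$ and the poles of $\partial$ and of the $e_i$. Then $\partial^ke_i$ is a global section of $M((k+1)H_K)$ for all $k$. We take for $H$ the closure of $H_K$. The second assertion holds in codimension one, and hence everywhere.
\end{proof}

For a closed point $x$ of $\bar X\setminus S$, let $K_x$ be the corresponding unramified extension of $K$, and choose a lift of $x$ to $X(\cO_{K_x})$. Let $V_h(x)$ be the fibre of $V_h$ at this lift. We also put $V_h(\eta)=\Lambda_h\otimes\cO_E$. In both cases, a formal solution $u$ at the centre of the disc is determined by its initial value, which is a linear form on $V_h(x)[1/p]$. Let $\|u\|'_h$ be the supremum of the absolute value of this form on $V_h(x)$.

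\begin{lemma}\label{comparison}
The solution $u$ converges on the disc. It has log-growth $\delta$ if and only if $\|u\|'_h=O(p^{h\delta})$.
\end{lemma}
\begin{proof}
For $x=\eta$, we have $\|u\|'_h=\max_i\|u(e_i)\|_h$, and Lemma \ref{norms} applies.

Let $x$ be closed. We may assume that $K_x=K$. Choose an \'etale coordinate $z$ near $x$ which vanishes at the lift, and a basis $e_1,\dots,e_m$ of $V$ near $x$. Put $\|u\|_h=\max_i\|u(e_i)\|_h$. This is the supremum of $|u(v)(0)|$ over the sections $v$ of $\cD^{(h)}V\subset V_h$ near $x$. Hence $\|u\|_h\le\|u\|'_h$, and $u$ converges. It remains to prove that $\|u\|'_h\le C\|u\|_h$ with $C$ independent of $h$.

Put $\rho=p^{-1/p^h}$, and let $|\ |_{\rho}$ be the $\rho$-Gauss norm. For $v$ in $\cD^{(h)}V$, we have $|u(v)|_{\rho}\le\|u(v)\|_h\le\|u\|_h$. Choose a basis of $\Lambda_h$ among the generators in Lemma \ref{generators}, applied with $t=z$. Let $\Delta\in\cO_K[\![z]\!]$ be its determinant with respect to a basis of $V_h$ near $x$. The wedge product of the chosen generators is a global section, non-zero modulo $\varpi$, of a line bundle of degree $O(p^h)$. Hence $\Delta\bmod\varpi$ vanishes to order $O(p^h)$ at $x$, so that $|\Delta|_{\rho}\ge C^{-1}$ for some $C$ independent of $h$. By Cramer's rule, $\Delta V_h\subset\cD^{(h)}V$ near $x$. Thus $|u(v)(0)|\le|u(v)|_{\rho}\le C\|u\|_h$ for $v$ in $V_h$.
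\end{proof}

Let $\Phi$ be the absolute Frobenius of $\bar X$, and $\bar V_h$ the reduction of $V_h$. We keep the letters $S,H$ for the reductions of these divisors.

\begin{lemma}\label{descent}
There are vector bundles $W_h$ on $\bar X$, which fall into finitely many isomorphism classes, such that
\[
\Phi^{h*}W_h\subset\bar V_h\subset\Phi^{h*}(W_h(S)),
\]
and such that $W_h$ is the common kernel in $\bar V_h$ of the $\partial^{[k]}$ with $0<k<p^h$. If all residues of $M$ are nilpotent, then $\Phi^{h*}W_h=\bar V_h$.
\end{lemma}
\begin{proof}
Put $q=p^h$. If $i,j<q\le i+j$, then $\partial^{[i]}\partial^{[j]}=\binom{i+j}{i}\partial^{[i+j]}$ lies in $p\cD^{(h)}$. Hence, away from $S$, the $\partial^{[k]}$ with $k<q$ make $\bar V_h$ a module over the ring of $\cO_{\bar X}^q$-linear endomorphisms of $\cO_{\bar X}$, where $\cO_{\bar X}^q$ is the sheaf of $q$-th powers. Define $W_h$ as the common kernel, regarded as a module over $\cO_{\bar X}\cong\cO_{\bar X}^q$. By Morita equivalence (Cartier descent), $\Phi^{h*}W_h\to\bar V_h$ is an isomorphism away from $S$.

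At a point of $S$ with local equation $t$, the stalk of $\bar V_h$ is stable under the operators $t^k\partial^{[k]}=\binom{t\partial}{k}$ with $k<q$. Over $\mathbb{F}_p$, they span the algebra of functions on $\mathbb{Z}/q\mathbb{Z}$. Hence the stalk is a direct sum $\bigoplus_{c\in\mathbb{Z}/q\mathbb{Z}}U_c$, where $tU_c\subset U_{c+1}$ and $U_0$ is the stalk of $W_h$. For $0\le c<q$, we have $t^qU_c\subset t^cU_0$, which gives the second inclusion. If the residue is nilpotent, then $\binom{t\partial}{k}$ is nilpotent on $V_h/tV_h$ for $0<k<q$. In this case only $c=0$ occurs in the fibre, and $U_0$ generates the stalk.

By Lemma \ref{generators}, the bundle $\Phi^{h*}(W_h(S+mpH))$ is generically generated by global sections. Hence every quotient bundle of $W_h(S+mpH)$ has degree at least $0$. Also, $\deg W_h\le p^{-h}\deg M$. Thus the $W_h$ form a bounded family. Since the base field is finite, they fall into finitely many isomorphism classes.
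\end{proof}

For a matrix $A$, let $|A|$ be the largest absolute value of an entry. For $h\le h'$ and $1\le i\le m$, let $\nu_i(h,h';x)$ be the norm of a matrix of the inclusion $\wedge^iV_h(x)\to\wedge^iV_{h'}(x)$. Knowing these $m$ numbers is the same as knowing the elementary divisors of $V_h(x)\subset V_{h'}(x)$.

\begin{proposition}\label{window}
For every $\ell$, there is a finite set $\Sigma_{\ell}$ of closed points of $\bar X$ such that $\nu_i(h,h';x)=\nu_i(h,h';\eta)$ for all $x\notin\Sigma_{\ell}$, all $i$, and all $h,h'$ with $0\le h'-h\le\ell$.
\end{proposition}
\begin{proof}
Write $\nu_i(h,h';\eta)=|\varpi|^c$. Multiplication by $\varpi^{-c}$ is a morphism $\wedge^iV_h\to\wedge^iV_{h'}$ with non-zero reduction $\psi$. The desired equality holds at $x$ exactly when $\psi$ does not vanish at $x$.

The map $\psi$ commutes with the $\partial^{[k]}$ for $k<p^h$, which act on exterior powers by the Leibniz rule. By Lemma \ref{descent}, it therefore agrees away from $S$ with the pullback by $\Phi^h$ of a non-zero morphism
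\[
\wedge^iW_h\to\Phi^{(h'-h)*}\bigl((\wedge^iW_{h'})(iS)\bigr).
\]
Up to isomorphism, there are finitely many sources and targets. The morphisms between any two of them form a finite set. We let $\Sigma_{\ell}$ be the union of $S$ and the zero sets of all the non-zero ones.
\end{proof}

To pass from bounded to unbounded $h'-h$, we use an ultrametric form of the avalanche principle of Goldstein--Schlag \cite{GS}.

\begin{lemma}\label{avalanche}
Let $A_1,\dots,A_n$, with $n\ge2$, be non-zero square matrices over a discretely valued field. Let $0<\gamma\le 1$ and $0\le\epsilon<\gamma^2$. Assume that $|\wedge^2A_j|\le\epsilon|A_j|^2$ and $|A_{j+1}A_j|\ge\gamma|A_{j+1}||A_j|$ for all $j$. Then
\[
|A_n\cdots A_1|=\prod_{1\le j<n}|A_{j+1}A_j|\Big/\prod_{1<j<n}|A_j|.
\]
\end{lemma}
\begin{proof}
We may assume that $|A_j|=1$. By the elementary divisor theorem, $A_j=B_j+B'_j$, where $B_j$ has rank one, $|B_j|=1$ and $|B'_j|\le\epsilon$. Put $\gamma_j=|A_{j+1}A_j|$. Since $\epsilon<\gamma$, we have $|B_{j+1}B_j|=\gamma_j$. As the $B_j$ have rank one, $|B_l\cdots B_k|=\prod_{k\le j<l}\gamma_j$.

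Now expand $A_n\cdots A_1$. In a term with $r\ge1$ factors $B'_j$, at most $2r$ of the $\gamma_j$ are missing from the resulting estimate. Such a term has norm at most $(\epsilon/\gamma^2)^r\prod_j\gamma_j$. Hence the term $B_n\cdots B_1$ dominates.
\end{proof}

\section{Proof of Theorem \ref{nowhere}}\label{proof1}
\begin{notation}
Put $P(s)=\prod_i(s-a_i)$ and $Q(s)=\prod_i(s-b_i)$. On a disc with centre $\xi\in\Omega$, where $|\xi|=1$, we use the coordinate $z=t/\xi-1$. Let $\mathcal{U}$ be the multiplicative group $1+p\cO_{\Omega}\langle s\rangle$.
\end{notation}

If a series $u$ corresponds to $\mu$, then $\theta u$ corresponds to $f\mapsto\mu(sf)$, and $(1+z)u$ corresponds to $f\mapsto\mu(f(s+1))$. Hence the equation $L_{a,b}u=0$ is equivalent to
\begin{equation}\label{difference}
\mu\bigl(Q(s)f(s)\bigr)=\xi\,\mu\bigl(P(s)f(s+1)\bigr)
\end{equation}
for all polynomials $f$. If $u$ converges on the disc, then (\ref{difference}) holds for all locally analytic $f$ by density.

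\begin{dfn}
Let $y\in\Omega$ with $|y|=1$. A distribution $\mu$ has {\it type} $(a,b,y)$ if there is $g\in y\,\mathcal{U}$ such that $\mu(Q(s)f(s))=\mu(g(s)P(s)f(s+1))$ for all locally analytic $f$.
\end{dfn}

For such a $\mu$ and $q=p^h$, taking $f$ supported on $n+1+q\Zp$ gives
\begin{equation}\label{step}
Q(n+1+qs)\,\mu_{n+1,h}=(gP)(n+qs)\,\mu_{n,h}.
\end{equation}

\begin{lemma}\label{shift}
Let $\mu$ have type $(a,b,y)$, let $q=p^h$, and let $0\le n<q$. Write $a_i=\bar a_i+qa_i^{(h)}$ and $b_i=\bar b_i+qb_i^{(h)}$, with integers $0\le\bar a_i,\bar b_i<q$. Put $\alpha_i=1$ if $n>\bar a_i$, and $\alpha_i=0$ otherwise. Put $\beta_i=1$ if $n<\bar b_i$, and $\beta_i=0$ otherwise. Then $\mu_{n,h}$ has type $(a^{(h)}-\alpha,\,b^{(h)}+\beta,\,y^q)$.
\end{lemma}
\begin{proof}
Combine (\ref{step}) for $n,\dots,n+q-1$, evaluate at $f(s+1)$, and use (\ref{pieces}). We obtain
\[
\mu_{n,h}\Bigl(f(s)\prod_{j=n-q+1}^{n}Q(j+qs)\Bigr)=\mu_{n,h}\Bigl(f(s+1)\prod_{j=n}^{n+q-1}(gP)(j+qs)\Bigr).
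\]
If $c\in\Zp$ and $j-c\equiv r\bmod q$ with $0<|r|_{\mathbb{R}}<q$, then $j+qs-c\in r\,\mathcal{U}$. In each product, $j$ runs through a full set of residues modulo $q$. Hence
\[
\prod_{j=n-q+1}^{n}(j+qs-b_i)\in q!\,(s-b_i^{(h)}-\beta_i)\,\mathcal{U},\qquad
\prod_{j=n}^{n+q-1}(j+qs-a_i)\in q!\,(s-a_i^{(h)}+\alpha_i)\,\mathcal{U}.
\]
Also, $\prod_jg(j+qs)\in y^q\,\mathcal{U}$. We cancel $(q!)^m$, and absorb the element of $\mathcal{U}$ on the left-hand side into $f$.
\end{proof}

We denote by $\star$ the coefficientwise product of polynomials.

\begin{lemma}\label{Hasse}
Let $q=p^k$ with $k\ge1$. Let $A_i,B_i$ be integers with $0\le B_i\le A_j<q$ for all $i,j$. Assume that
\[
F(t)=\sum_nF_nt^n=t^{B_1}(1-t)^{A_1-B_1}\star\dots\star t^{B_m}(1-t)^{A_m-B_m}
\]
is non-zero modulo $p$. Let $\mu$ have type $(a,b,y)$, where $a\equiv A$ and $b\equiv B$ modulo $q$, and let $\|\mu\|_k\le1$. Then there is $c\in\cO_{\Omega}$ such that
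\[
\mu(s^j)\equiv c\,(\theta^jF)(y)\pmod p\quad\text{for all }j\ge0.
\]
\end{lemma}
\begin{proof}
Write $\mu_n=\mu_{n,k}$, so that $\|\mu_n\|_0\le1$. Choose $n_0$ such that $F_{n_0}$ is a $p$-adic unit. Then $n_0$ lies in $I=[\max B_i,\min A_i]$. In $\Omega\langle s\rangle$, the element $Q(n+qs)$ is invertible for $n_0<n<q$, and $P(n+qs)$ is invertible for $0\le n<n_0$. By (\ref{step}), we thus have $\mu_n=G_n\mu_{n_0}$ for $0\le n<q$, where the $G_n\in\Omega\langle s\rangle$ are determined by
\[
G_{n_0}=1,\qquad Q(n+1+qs)G_{n+1}=(gP)(n+qs)G_n.
\]
We claim that $G_n\equiv y^{n-n_0}F_n/F_{n_0}$ modulo $p\cO_{\Omega}\langle s\rangle$.

If $n$ and $n+1$ lie in $I$, then $F_{n+1}/F_n=\prod_i(n-A_i)/(n+1-B_i)$. Moreover, $n+qs-a_i\in(n-A_i)\,\mathcal{U}$ and $n+1+qs-b_i\in(n+1-B_i)\,\mathcal{U}$. This proves the claim for $n\in I$.

For $n\notin I$, we have $F_n=0$, and we must show that $|G_n|\le|p|$. Put
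\[
R_i(s)=\frac{q\,(A_i-B_i)!}{\prod_{l=B_i}^{A_i}(s-l)}=\sum_{l=B_i}^{A_i}(-1)^{A_i-l}\binom{A_i-B_i}{l-B_i}\frac{q}{s-l}.
\]
We have $R_i(s+1)/R_i(s)=(s-A_i)/(s+1-B_i)$. The Gauss norm of $n+qs-c$, for $c\in\Zp$, depends only on $c$ modulo $q$. Therefore
\[
|G_n|=\prod_i|R_i(n+qs)|\big/|R_i(n_0+qs)|.
\]
For $0\le n,l<q$, the norm of $q/(n+qs-l)$ is $1$ if $l=n$, and is at most $|p|$ otherwise. Hence $|R_i(n+qs)|\le1$, with equality for $n=n_0$, and $|R_i(n+qs)|\le|p|$ if $n\notin[B_i,A_i]$. This proves the claim.

Consequently, $\mu(s^j)=\sum_n\mu_{n_0}(G_n\cdot(n+qs)^j)$ is congruent modulo $p$ to $c\sum_nn^jF_ny^n$, where $c=\mu_{n_0}(1)y^{-n_0}/F_{n_0}$.
\end{proof}

We now construct the block of digits. Let $m\ge2$, $d\ge1$ and $r=p^d$. Put
\[
(A'_1,B'_1)=(1+(p-1)r,\,0),\qquad (A'_i,B'_i)=(r,\,1)\quad(2\le i\le m).
\]
All these integers are less than $p^{d+1}$. The polynomials $f_i=t^{B'_i}(1-t)^{A'_i-B'_i}$ satisfy, modulo $p$,
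\[
f_1\equiv(1-t)(1+t^r+\dots+t^{(p-1)r}),\qquad f_i\equiv t+t^2+\dots+t^r\quad(i\ge2).
\]
Hence
\begin{equation}\label{all roots}
f_1\star\dots\star f_m\equiv t^r-t\pmod p.
\end{equation}
We call $h\ge1$ a {\it $d$-position} of $(a,b)$ if, in the notation of Lemma \ref{shift},
\[
a_i^{(h-1)}\equiv1+p+p^2A'_i,\qquad b_i^{(h-1)}\equiv p^2B'_i\pmod{p^{d+3}}\quad\text{for all }i.
\]

\begin{proposition}\label{gain}
Let $h$ be a $d$-position of $(a,b)$. Let $\mu$ have type $(a,b,\xi)$, where $\xi^r=\xi$. Then $\|\mu\|_{h+d+2}\ge p\|\mu\|_h$.
\end{proposition}
\begin{proof}
By scaling and (\ref{pieces}), it suffices to assume that $\|\mu\|_{h+d+2}=1$ and to prove that $\|\mu_{n,h}\|_0\le|p|$ for $0\le n<p^h$. By Lemma \ref{shift}, $\mu_{n,h}$ has type $(a',b',y)$, where $y=\xi^{p^h}$ and
\[
a'_i\equiv A_i:=pA'_i+1-\alpha_i,\qquad b'_i\equiv B_i:=pB'_i+\beta_i\pmod{p^{d+2}}.
\]
We have $0\le B_i\le p+1\le A_j<p^{d+2}$ for all $i,j$. The digits in position $h-1$ show that $\bar b_i<p^{h-1}\le\bar a_j$ for all $i,j$. Hence either all $\alpha_i$ vanish or all $\beta_i$ vanish.

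Modulo $p$, we have $t^{B_i}(1-t)^{A_i-B_i}\equiv g_i(t)f_i(t^p)$, where $g_i=t^{\beta_i}(1-t)^{1-\alpha_i-\beta_i}$. Each $g_i$ is one of $1-t$, $1$ and $t$, and the last two do not both occur. Hence $G=g_1\star\dots\star g_m$ is non-zero modulo $p$. Since $\deg g_i<p$, it follows from (\ref{all roots}) that the polynomial $F$ in Lemma \ref{Hasse} satisfies
\[
F\equiv G(t)\,(t^r-t)^p\not\equiv0\pmod p.
\]
Thus $\theta^jF\equiv(\theta^jG)(t^r-t)^p$. As $y^r=y$, we obtain $(\theta^jF)(y)\equiv0\bmod p$ for all $j$. Lemma \ref{Hasse}, with $k=d+2$, now gives $\|\mu_{n,h}\|_0\le|p|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nowhere}]
Take for $\xi$ a Teichm\"uller lift of $x$. By (\ref{difference}), a solution $u$ on the disc corresponds to a distribution of type $(a,b,\xi)$. By normality, the $d$-positions have density $p^{-2m(d+3)}$. Among those which are at most $h-d-2$, at least $(\varepsilon_d-o(1))h$ lie in a single class modulo $d+2$. We apply Proposition \ref{gain} at each of these positions, and use the monotonicity of the norms in between. This gives
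\begin{equation}\label{lower}
\|u\|_h\ge p^{(\varepsilon_d-o(1))h}\|u\|_0,
\end{equation}
where the $o(1)$ does not depend on $u$. The first assertion follows from Lemma \ref{norms}.

In particular, $\Fil_0\Sol_x=0$. On the other hand, $L_{a,b}$ is solvable by Proposition \ref{exact} below, so $\Fil_0\Sol_{\eta}\neq0$ by Lemma \ref{generic basis}.
\end{proof}

\begin{remark}
The bounded solutions on the generic disc are the solutions of a monic right factor $L_0$ of $L_{a,b}$ with coefficients in $E$. In Dwork's examples \cite{Dw1,Dw4}, these coefficients are analytic elements on all but finitely many residue discs. For $m\ge2$ and normal $(a,b)$, there is no non-singular residue disc on which they are all analytic elements. Otherwise the Taylor coefficients of the solutions of $L_0$ on that disc would be specializations of the generic ones, and hence bounded.
\end{remark}

\section{Proof of Theorem \ref{formula}}\label{proof2}
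In this section, the centre $\xi$ is an indeterminate, and $\Omega$ is the completion of $\Qp(\xi)$ for the Gauss norm. We put
\[
\kappa_h=\osc(Z_1+\dots+Z_h)-h.
\]

The formal solutions at $\xi$ are the linear forms $\mu$ on polynomials which satisfy (\ref{difference}). The polynomial $Q(s)s^j-\xi P(s)(s+1)^j$ has degree $m+j$ and leading coefficient $1-\xi$. Hence the values $\mu(1),\dots,\mu(s^{m-1})$ can be chosen freely, and every other $\mu(s^j)$ is a linear combination of them with coefficients in $\Zp[\xi,1/(1-\xi)]$. Let $\lambda$ be the solution with $\lambda(s^j)=0$ for $j<m-1$ and $\lambda(s^{m-1})=1/(1-\xi)$.

\begin{proposition}\label{exact}
We have $\|\lambda\|_h=p^{\kappa_h}$ for all $h\ge1$. Every solution $\mu$ satisfies $\|\mu\|_h=O(p^{\kappa_h})$. In particular, $L_{a,b}$ is solvable.
\end{proposition}
\begin{proof}
For $l\ge0$, put
\[
R_l(s)=\frac{P(s-1)\cdots P(s-l)}{Q(s)Q(s-1)\cdots Q(s-l)}.
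\]
We claim that, for $f\in\Qp[s]$, the expansion of $\lambda(f)$ at $\xi=0$ is $\sum_{l\ge0}\mu_{R_l}(f)\xi^l$. Indeed, this series satisfies (\ref{difference}), because $QR_0=1$ and $Q(s)R_l(s)=P(s-1)R_{l-1}(s-1)$ for $l\ge1$. It takes the same values as $\lambda$ on $1,\dots,s^{m-1}$, because $R_l=s^{-m}+O(s^{-m-1})$ at infinity. This proves the claim.

The Gauss norm of an element of $\Qp[\xi,1/(1-\xi)]$ is the supremum of the absolute values of its Taylor coefficients at $0$. By Lemma \ref{residue},
\[
\|\lambda\|_h=p^{-h}\sup_{l\ge0,\ n\in\mathbb{Z}}|R_l(n+p^hs)|.
\]
Put $Z=Z_1+\dots+Z_h$. Its upward jump at $n$ is $-\log_p|Q(n+p^hs)|$, and its downward jump at $n+1/2$ is $-\log_p|P(n+p^hs)|$. Hence
\[
\log_p|R_l(n+p^hs)|=Z(n)-Z(n-l-1/2).
\]
The function $Z$ is periodic. It attains its maximum at an integer and its minimum at a point of $\mathbb{Z}+1/2$. Hence the supremum of the right-hand side is $\osc Z$, which proves the first assertion.

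For a solution $\mu$ and $f\in\Qp[s]$, put $(T\mu)(f)=\mu(sf)-\xi\frac{d}{d\xi}\mu(f)$. Differentiating (\ref{difference}) shows that $T\mu$ is again a solution. We have $\|T\mu\|_h\le\|\mu\|_h$, since neither multiplication by $s$ nor $\xi\,d/d\xi$ increases norms. For $0\le j<m$, the form $T^j\lambda$ vanishes on $s^i$ for $i<m-1-j$, and takes the value $1/(1-\xi)$ on $s^{m-1-j}$. Hence these $m$ forms are a basis of the space of solutions. This proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Part (i) follows from Proposition \ref{exact} and Lemma \ref{norms}.

We prove Part (ii). Call an interval $[y,y')$ a {\it hill} of $Z_j$ if $Z_j$ jumps up at $y$ and down at $y'$. A hill of $Z_{j+1}$ is a hill of $Z_j$. Every hill of $Z_j$ contains a hill on which $Z_j$ is constant. For $m=2$, this constant is $\max Z_j$, because the cyclic order of the unit jumps is either up, down, up, down or up, up, down, down. Descending from $j=h$ to $j=1$, we find a point at which $Z_1,\dots,Z_h$ all attain their maxima. The same argument applies to minima. Hence
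\[
\kappa_h=\sum_{j=1}^h(\osc Z_j-1)=\#\{j\le h;\ \osc Z_j=2\}.
\]

We prove Part (iii). For any $m$, we have $\kappa_h\le\sum_{j\le h}(\osc Z_j-1)$. Take the least non-negative residues of $(a,b)$ modulo $p^j$, and divide them by $p^j$. By normality, the resulting points are equidistributed in $[0,1]^{2m}$ as $j$ varies. Hence the sequence of jumps of $Z_j$ on $[0,p^j)$ is equidistributed among the $\binom{2m}{m}$ walks with $m$ upward and $m$ downward steps. By the reflection principle, exactly $\binom{2m}{m+k}$ of these walks, started at $0$, reach the height $k\ge1$. Thus the mean value of $\osc Z_j$ is
\[
2\sum_{k\ge1}\binom{2m}{m+k}\Big/\binom{2m}{m}=4^m\Big/\binom{2m}{m}-1.
\]
This gives the bound, since $\binom{2m}{m}\ge4^m/(2\sqrt m)$. For $m=2$, the proof of Part (ii) shows that $\kappa_h/h\to16/6-2=2/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Gauss}]
Multiplication by the bounded unit $(1+z)^{-b_1}$ turns the solutions of $L_{a,b}$ into those of the Gauss equation with parameters $(b_1-a_1,\,b_1-a_2,\,1+b_1-b_2)$. Hence it suffices to treat $L_{a,b}$ with $m=2$ and $(a,b)$ normal. The assertion on the generic disc follows from Lemma \ref{generic basis} and Theorem \ref{formula}. The lower bound on the residue discs is Theorem \ref{nowhere}.

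For two solutions, let $\|\mu\wedge\mu'\|_h$ be the supremum of the absolute values of the $2\times2$ minors formed from their sequences $(\lfloor k/p^h\rfloor!\,c_k)_k$. Since the generic disc has a non-zero bounded solution, $\|\lambda\wedge T\lambda\|_h=O(p^{\kappa_h})$. These minors lie in $\Qp[\xi,1/(1-\xi)]$. Hence the bound persists when we specialize $\xi$ to the centre of a non-singular residue disc, where $\lambda,T\lambda$ remain a basis.

On that disc, choose for each $h$ a basis $u_1,u_2$ which is orthonormal for $\|\ \|_0$ and orthogonal for $\|\ \|_h$. Then $\|u_1\|_h\|u_2\|_h=\|u_1\wedge u_2\|_h=O(p^{\kappa_h})$. By (\ref{lower}), both factors are at most $p^{(2/3-\varepsilon_d+o(1))h}$. This gives the upper bound.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{proof3}
We return to the notation of \S\ref{lattice}. We may replace $K$ by a finite extension.

\begin{proof}[Proof of Part (i)]
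We first reduce to nilpotent residues. Let $n$ be a common denominator of the eigenvalues of the residues, prime to $p$. After extending $K$, Bertini's theorem allows us to enlarge $S$ to a non-empty \'etale divisor such that $\cO_X(S)$ is the $n$-th power of a line bundle. The associated cyclic cover of degree $n$ is smooth over $\cO_K$. It is \'etale away from $S$, so it identifies the generic discs and the residue discs outside $S$. The pullback of $M$ has integer exponents, and elementary transformations at the singular points make its residues nilpotent.

We may thus assume that all residues are nilpotent. Then $\deg\bar V_h=\deg M=0$, and $\bar V_h=\Phi^{h*}W_h$ by Lemma \ref{descent}.

We claim that it suffices to find $h_0$ such that, for all but finitely many $x$,
\begin{equation}\label{goal}
\nu_1(h_0,h;x)=1\quad\text{for all }h\ge h_0.
\end{equation}
Assume (\ref{goal}). Let $U_h\subset\Sol_x$ be the unit ball of $\|\ \|'_h$. Then $U_{h_0}/U_h$ is cyclic, and its length is $d_h-d_{h_0}$ by (\ref{det}). The inverse limit of these modules is a cyclic quotient of $U_{h_0}$. Hence there is a basis $u_1,u_2$ of $U_{h_0}$ such that $u_1,\varpi^{d_h-d_{h_0}}u_2$ is a basis of $U_h$ for all $h\ge h_0$. By Lemma \ref{comparison}, $\dim\Fil_{\delta}\Sol_x$ is $2$ if $|\varpi|^{-d_h}=O(p^{h\delta})$, and is $1$ otherwise. The same applies to $\eta$, which satisfies (\ref{goal}) by (\ref{primitive}). So $x$ is not exceptional, as claimed.

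Since $\nu_1(h_0,h;x)$ is non-increasing in $h$, it is enough to verify (\ref{goal}) for infinitely many $h$. We distinguish two cases.

{\it Case 1: $\bar V_h$ is semistable for infinitely many $h$.} Let $h_0<h$ be two such indices. The map $\bar V_{h_0}\to\bar V_h$ is non-zero by (\ref{primitive}). Both bundles are semistable of degree $0$, so the image is a subbundle. Hence the map vanishes nowhere, and (\ref{goal}) holds for all $x$.

{\it Case 2: $\bar V_h$ is unstable for all $h\ge h_0$.} We show that there is $\ell$ such that $\Lambda_h\neq\Lambda_{h+\ell}$ for all $h\ge h_0$. Each $W_h$ with $h\ge h_0$ has an unstable Frobenius pullback, and these bundles fall into finitely many classes. Hence there is $n_0$ such that, for all $h\ge h_0$, the bundle $\Phi^{n_0*}W_h$ has a quotient line bundle of negative degree.

Suppose that $\Lambda_h=\Lambda_{h+\ell}$, with $h\ge h_0$ and $\ell\ge n_0$. Then $\bar V_h=\Phi^{(h+\ell)*}W_{h+\ell}$ has a quotient line bundle of degree at most $-p^{h+\ell-n_0}$. By Lemma \ref{generators}, this degree is at least $-2p^{h+1}\deg H$. Hence $p^{\ell-n_0}\le2p\deg H$, so every sufficiently large $\ell$ has the required property.

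Fix such an $\ell$. For $h\ge h_0$, we have by (\ref{primitive})
\[
\nu_1(h,h+\ell;\eta)=\nu_1(h,h+2\ell;\eta)=1,\qquad\nu_2(h,h+\ell;\eta)\le|\varpi|.
\]
By Proposition \ref{window}, the same holds at every $x\notin\Sigma_{2\ell}$. Lemma \ref{avalanche}, with $\gamma=1$ and $\epsilon=|\varpi|$, gives $\nu_1(h_0,h_0+j\ell;x)=1$ for all $j$. This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Part (ii)]
We first treat the generic disc. We may assume that the given point of $S_K$ extends to a section $\sigma\in S(\cO_K)$. Let $N$ be the residue there. The fibre $\sigma^*V_h$ is stable under
\[
B=\binom{N}{p^h}\in\pm p^{-h}N+N^2K[N].
\]
For a vector $v\in\sigma^*V_0$ with $N^{m-1}v\neq0$, we have
\[
v\wedge Bv\wedge\dots\wedge B^{m-1}v=\pm p^{-h\binom{m}{2}}\,v\wedge Nv\wedge\dots\wedge N^{m-1}v\neq0.
\]
By (\ref{det}), it follows that $\log_p|\varpi|^{-d_h}\ge h\binom{m}{2}-O(1)$.

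Let $u_1,\dots,u_m$ be as in Lemma \ref{generic basis}. After scaling them, we may assume that, for all $h$, the unit ball of $\|\ \|'_h$ in $\Sol_{\eta}$ contains the lattice spanned by the $p^{(i-1)h}u_i$. By the lower bound for $d_h$, this lattice has bounded colength in the unit ball. Hence $\|\sum_ic_iu_i\|'_h$ is equal to $\max_i|c_i|p^{(i-1)h}$ up to factors bounded above and below. This gives the formula for $\dim\Fil_{\delta}\Sol_{\eta}$. It also gives, for $x=\eta$ and uniformly in $h\le h'$,
\begin{equation}\label{regular}
\log_p\nu_i(h,h';x)=-(h'-h)\binom{i}{2}+O(1)\qquad(1\le i\le m).
\end{equation}

We next transfer (\ref{regular}) to closed points. Fix $i$, and let $A_j$ be a matrix of the inclusion $\wedge^iV_{(j-1)\ell}(\eta)\to\wedge^iV_{j\ell}(\eta)$. By (\ref{regular}), the elementary divisors of $V_{(j-1)\ell}(\eta)\subset V_{j\ell}(\eta)$ have $p$-adic valuations $0,\ell,\dots,(m-1)\ell$, up to $O(1)$. Hence, for a constant $C\ge1$ independent of $j$ and $\ell$,
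\[
|\wedge^2A_j|\le Cp^{-\ell}|A_j|^2,\qquad|A_{j+1}A_j|\ge C^{-1}|A_{j+1}||A_j|.
\]
Fix $\ell$ with $p^{\ell}>C^3$, and let $x\notin\Sigma_{2\ell}$ be a closed point. By Proposition \ref{window}, the numbers $|A_j|$, $|\wedge^2A_j|$ and $|A_{j+1}A_j|$ do not change when $\eta$ is replaced by $x$. Applying Lemma \ref{avalanche} at both points, we find that $\nu_i(h,h';x)=\nu_i(h,h';\eta)$ for all multiples $h\le h'$ of $\ell$. Thus (\ref{regular}) holds at $x$ for such $h,h'$.

It remains to deduce the filtration at $x$. Below, $h$ and $h'$ are multiples of $\ell$, and the implied constants are independent of them. We equip the exterior powers of $\Sol_x$ with the induced norms. By duality, (\ref{regular}) gives
\begin{equation}\label{expansion}
\|w\|'_h\ll p^{-(h'-h)\binom{i}{2}}\|w\|'_{h'}\qquad(w\in\wedge^i\Sol_x,\ h\le h').
\end{equation}
For each $h'$, (\ref{regular}) also gives a basis $v_1,\dots,v_m$ of $\Sol_x$ which is orthonormal for $\|\ \|'_0$ and orthogonal for $\|\ \|'_{h'}$, with $\|v_j\|'_{h'}\asymp p^{(j-1)h'}$. Every subspace of dimension $i$ meets the span of $v_i,\dots,v_m$ non-trivially. It therefore contains a vector $u\ne0$ with $\|u\|'_{h'}\gg p^{(i-1)h'}\|u\|'_0$. By Lemma \ref{comparison}, $\dim\Fil_{\delta}\Sol_x<i$ for $\delta<i-1$.

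Let $Y_{h'}$ be the span of $v_1,\dots,v_i$, and let $h\le h'$. By (\ref{expansion}), we have $\|v_1\wedge\dots\wedge v_i\|'_h\ll p^{h\binom{i}{2}}$. Take a basis of $Y_{h'}$ which is orthonormal for $\|\ \|'_0$ and orthogonal for $\|\ \|'_h$. The product of the norms $\|\ \|'_h$ of its $i$ vectors is $\ll p^{h\binom{i}{2}}$. The product of any $i-1$ of them is $\gg p^{h\binom{i-1}{2}}$, again by (\ref{expansion}). Hence
\[
\|u\|'_h\ll p^{(i-1)h}\|u\|'_0\qquad(u\in Y_{h'},\ h\le h').
\]
The Grassmannian over the local field $K_x$ is compact, so the $Y_{h'}$ have a limit point as $h'\to\infty$. This subspace satisfies the last inequality for all $h$. By Lemma \ref{comparison} and the monotonicity of the norms, $\dim\Fil_{i-1}\Sol_x\ge i$. Therefore $\dim\Fil_{\delta}\Sol_x=\min\{m,\lfloor\delta\rfloor+1\}$, and $x$ is not exceptional.
\end{proof}

\begin{remark}\label{nonsolvable}
If $m=2$ and $M$ is not solvable, then there are again only finitely many exceptional points. Indeed, on all but finitely many residue discs, the radii of convergence are constant and equal to the generic ones (\cite{PP}). On these discs, $\dim\Sol_x=\dim\Sol_{\eta}\le1$. Both spaces consist of bounded solutions, by the rank $2$ case of Dwork's conjecture and its generic analogue, proved in \cite{Ohk2}.
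\end{remark}

\end{document}
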